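# Undecidability in Planar Abelian Networks with One Type of Message

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper studies *unary networks* on the square lattice, in which finite-state processors pass identical messages to their nearest neighbors. Cairns proved that three halting problems are undecidable for the abelian sandpile in three dimensions, and conjectured that halting is decidable for periodic unary networks on $\mathbb Z^2$, where signals appear unable to cross. We refute the conjecture for two of the three problems. We first prove a rigidity theorem: in a certain family of networks, the system can stabilize only if all sites agree on one infinite word, one letter for each diagonal of the lattice. We then force this word to spell a run of a two-counter machine. The result is a single processor such that, with a copy at every site and finitely many messages added, it is undecidable whether the origin receives a message, and undecidable whether it receives infinitely many. The third problem, whether the total number of messages is finite, remains open.

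## 1 Introduction

The abelian sandpile [2, 5] is a model of avalanches in which a site of $\mathbb Z^d$ holding at least $2d$ chips "topples", giving one chip to each neighbor. The number of times each site topples does not depend on the order of the topplings. Bond and Levine [3] developed a general theory of *abelian networks*, systems of communicating automata that share this property. The simplest are the *unary networks*, which have only one type of message. A processor in such a network can do nothing but count the messages it has received, without knowing who sent them, and release further messages when the count tells it to. Sandpiles and rotor-routers are both of this kind.

Cairns [4] asked what can be predicted when finitely many messages are added to a periodic network. She identified three halting problems.

- **Vertex prediction:** is the origin ever activated?
- **Local halting:** is the origin activated only finitely many times?
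- **Global halting:** are there only finitely many activations altogether?

Building on the circuits of Moore and Nilsson [12], she showed that all three are undecidable for the sandpile on $\mathbb Z^3$. Her construction uses the third dimension to route one wire over another, and Gajardo and Goles [7] showed that such wires cannot cross in the sandpile on $\mathbb Z^2$. Since the same obstruction seems to apply to any planar network with one type of message, she conjectured that halting is decidable for every periodic unary network on $\mathbb Z^2$ with finitely many messages added [4, Section 2.5].

We make two contributions, a structural result and a construction. The structural result concerns processors that interpret their count as a large *value* together with a small *level*. If the network stabilizes, then all sites on a diagonal of the lattice hold the same value, and each diagonal appends one base-$B$ digit to the value of the one before. These digits are not computed by passing signals along wires. Any sequence of digits that meets certain local conditions yields a stable outcome, and if there is no such sequence, then every site receives infinitely many messages. In effect, the network guesses an infinite word and broadcasts each letter along a diagonal.

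The construction uses the levels to check the word against a two-counter machine. We obtain one fixed processor, and for each input $a$ a finite set of added messages, with the following property. If the machine runs forever on $a$, then the origin receives no message and every site receives finitely many. If the machine halts on $a$, then every site receives infinitely many. Hence vertex prediction and local halting are undecidable. The network is the same at every site, and the processor is merely a counter modulo a fixed number.

Cairns states her conjecture for "the halting problem", without singling out one of the three. Our result does not decide the status of global halting. It also leaves untouched her separate conjecture about planar sandpiles, since our processor does not conserve the number of messages.

The closest earlier results lie on either side of ours. Cairns [4, Section 2.5.1] obtained undecidability on $\mathbb Z^2$ using *two* types of message, which allow wires to cross. She notes that even then her proof for local halting does not carry over to the plane. In the other direction, Lupercio [10] recently proved that vertex prediction is decidable for the ordinary sandpile on $\mathbb Z^2$. Our theorem shows that a proof of this kind must use more than planarity, periodicity and the absence of message types.

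One idea in the construction is borrowed from the theory of weighted automata. Almagor, Boker and Kupferman [1], reproving a theorem of Krob [9], let an input word claim the outcome of each zero test of a counter machine, and expose false claims by monotone checks on duplicated counters. We do the same, but the network must supply the word itself, and the checks must be carried out in the plane.

Section 2 defines the model. Section 3 describes the processors and proves the rigidity theorem. Section 4 gives the simulation, and Section 5 lists the questions that remain. Routine verifications are in the appendix.

## 2 Unary Network Model

This section contains only the definitions we need; see [3] for a general introduction. We write $\mathbb N=\{0,1,2,\dots\}$, and $[X]$ equals $1$ if the condition $X$ holds and $0$ otherwise.

A *unary processor* is a finite automaton that, on reading a message, changes state and sends some number of messages to each of its four neighbors. For each compass direction $e$, let $o_e(k)$ be the total number sent in direction $e$ after $k$ messages have been read. Then $o_e:\mathbb N\to\mathbb N$ is nondecreasing and $o_e(0)=0$. Conversely, suppose four such functions satisfy
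$$o_e(k+P)=o_e(k)+o_e(P)\qquad\text{for all }k\in\mathbb N,$$
for some integer $P\ge1$. They are then realized by a processor whose state is $k \bmod P$. We call it a *cyclic counter* with period $P$. The sandpile is the cyclic counter with $o_e(k)=\lfloor k/4\rfloor$.

Our networks have the same processor, in the same initial state, at every site of $\mathbb Z^2$. A *seed* is a finitely supported function $\sigma:\mathbb Z^2\to\mathbb N$, giving the number of messages added at each site. For $U:\mathbb Z^2\to\mathbb N$, define
$$\Phi(U)(v)=\sigma(v)+\sum_{v'\text{ adjacent to }v} o_{v'\to v}\big(U(v')\big),$$
where $v'\to v$ denotes the direction from $v'$ to $v$. The iterates $\Phi^t(0)$ are nondecreasing in $t$. Their limit $u:\mathbb Z^2\to\mathbb N\cup\{\infty\}$ is the *odometer*. We call $U:\mathbb Z^2\to\mathbb N$ *stabilizing* if $U\ge\Phi(U)$.

The following facts are standard; part (ii) is the least action principle [3, 6]. A proof is included in Section A.1.

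**Lemma 2.1.**

(i) *In any execution in which every message is eventually read, site $v$ receives exactly $u(v)$ messages.*

(ii) *If $U$ is stabilizing, then $u\le U$.*

(iii) *If all four functions $o_e$ are unbounded, then either $u=\infty$ at every site, or $u$ is finite at every site and is stabilizing.*

Thus vertex prediction asks whether $u(0)>0$, local halting whether $u(0)<\infty$, and global halting whether $\sum_v u(v)<\infty$.

From now on, $(x,n)$ denotes the lattice point with Cartesian coordinates $x$ and $n-x$. We call the diagonal $\{(x,n):x\in\mathbb Z\}$ *row* $n$. The site $(x,n)$ has two *parents*, its west neighbor $(x-1,n-1)$ and its south neighbor $(x,n-1)$. It has two *children*, its north neighbor $(x,n+1)$ and its east neighbor $(x+1,n+1)$.

## 3 Rigidity of Stabilizing Functions

Let $R=200$, and let $L=\{0,1,\dots,8\}$ be the set of *levels*. An *instruction* is a triple $(f,g,\psi)$ of nondecreasing functions
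$$f,g:L\to\{0,\dots,R\},\qquad \psi:\{0,\dots,R-1\}\to L .$$
Throughout this section, fix an integer $B\ge2$ and a table of instructions $I_N=(f_N,g_N,\psi_N)$, for $N\in\mathbb N$. We assume that $I_N$ depends only on $N\bmod B^2$, and that $f_0(0)=g_0(0)=\psi_0(0)=0$. Put
$$w=2B,\qquad \theta(M)=2w\lfloor M/B\rfloor+2M .$$
The function $\theta$ is strictly increasing, and $\theta(0)=0$.

The *value* of a count $k\in\mathbb N$ is the least $M\in\mathbb N$ such that $\theta(M)\ge\lfloor k/R\rfloor$. The *level* of $k$ is
$$\lambda=\begin{cases}\psi_{\lfloor M/B\rfloor}\big(k-R\,\theta(M)\big)&\text{if }\theta(M)=\lfloor k/R\rfloor,\\ 0&\text{otherwise.}\end{cases}$$
Let $\varepsilon(M,\lambda)=[\,M\equiv B-1 \pmod B\text{ and }\lambda\ge1\,]$. For a count $k$ with value $M$ and level $\lambda$, define
$$
\begin{aligned}
o_{\rm east}(k)&=RwM+f_M(\lambda), &\qquad o_{\rm west}(k)&=R\lfloor M/B\rfloor,\\
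o_{\rm north}(k)&=RwM+g_M(\lambda), &\qquad o_{\rm south}(k)&=R\lfloor M/B\rfloor+\varepsilon(M,\lambda).
\end{aligned}
$$

**Lemma 3.1.** *These functions are unbounded and define a cyclic counter with period $P=6RB^3$.*

*Proof.* The count $0$ has value $0$ and level $0$, so $o_e(0)=0$. As $k$ increases, the pair $(M,\lambda)$ is lexicographically nondecreasing, and for fixed $M$ each output is nondecreasing in $\lambda$. When $M$ increases, the east and north outputs cannot decrease, because $f,g\le R\le Rw$. The term $\varepsilon$ can drop only when $\lfloor M/B\rfloor$ increases, so the south output cannot decrease either. The west output is clearly nondecreasing.

Finally, $\theta(M+B^3)=\theta(M)+6B^3$. Adding $P$ to $k$ therefore adds $B^3$ to the value. It leaves $I_M$, $I_{\lfloor M/B\rfloor}$, the level and $\varepsilon$ unchanged. So each output increases by a positive constant. ∎

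We now describe all the ways in which this network can come to rest. Suppose we are given numbers $N_n\in\mathbb N$ for $n\in\mathbb Z$, and a level $\lambda(x,n)\in L$ at every site. Define the *load* of a site by
$$r(x,n)=\sigma(x,n)+f_{N_{n-1}}\big(\lambda(x-1,n-1)\big)+g_{N_{n-1}}\big(\lambda(x,n-1)\big)+\varepsilon\big(N_{n+1},\lambda(x,n+1)\big).$$
The pair $(N,\lambda)$ is a *history* for the seed $\sigma$ if, for all $x$ and $n$,

- (H1) $\lfloor N_{n+1}/B\rfloor=N_n$;
- (H2) $r(x,n)<R$;
- (H3) $\lambda(x,n)\ge\psi_{N_{n-1}}\big(r(x,n)\big)$.

Condition (H1) says that $N_{n+1}$ is obtained from $N_n$ by appending an arbitrary base-$B$ digit.

**Theorem 3.2.** *If $U$ is stabilizing, then all the counts $U(x,n)$ in row $n$ have the same value $N_n$, and these values together with the levels of the counts form a history. Conversely, if $(N,\lambda)$ is a history, then $U(x,n)=R\,\theta(N_n)+r(x,n)$ is stabilizing.*

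*Proof.* Let $U$ be stabilizing, and let $M(v)$ be the value of $U(v)$. For a site $v$ with parents $p,p'$ and children $c,c'$, put
$$T(v)=w\,M(p)+w\,M(p')+\lfloor M(c)/B\rfloor+\lfloor M(c')/B\rfloor .$$
Then $\Phi(U)(v)=R\,T(v)+\rho(v)$, where $\rho(v)\ge0$ collects the seed and the terms involving $f$, $g$ and $\varepsilon$. Since $U(v)\ge\Phi(U)(v)$, the definition of value gives
$$\theta\big(M(v)\big)\ \ge\ \lfloor U(v)/R\rfloor\ \ge\ T(v)+\lfloor\rho(v)/R\rfloor\ \ge\ T(v). \tag{1}$$

We first consider only the least value in each row. Let $N_n=\min_x M(x,n)$, and let
$$q_n=\lfloor N_{n+1}/B\rfloor-N_n .$$
Applying (1) at a site of row $n$ that attains the minimum, we get
$$2w\lfloor N_n/B\rfloor+2N_n\ \ge\ 2wN_{n-1}+2\lfloor N_{n+1}/B\rfloor,$$
which rearranges to
$$q_n\le w\,q_{n-1}\qquad\text{for all }n\in\mathbb Z. \tag{2}$$

Suppose that $q_k>0$ for some $k$. By (2), $q_n>0$ for every $n\le k$, and so $N_{n+1}>N_n$ for every $n\le k$. This is an infinite descending sequence in $\mathbb N$, which is impossible. Hence $q_n\le0$ for all $n$, that is, $N_{n+1}+1\le B(N_n+1)$.

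Now suppose that $q_k<0$ for some $k$. By (2), $q_{k+j}\le-w^j$ for all $j\ge0$. But $q_{k+j}\ge-N_{k+j}$, so
$$(2B)^j\le N_{k+j}<B^j(N_k+1)\qquad\text{for all }j\ge0,$$
which is also impossible. Hence $q_n=0$ for all $n$. This is (H1), and it implies
$$\theta(N_n)=2wN_{n-1}+2N_n. \tag{3}$$

Next we show that every site attains the minimum of its row. Let $v$ be a site of row $n$ with $M(v)=N_n$. Each parent of $v$ contributes at least $wN_{n-1}$ to $T(v)$, and each child contributes at least $\lfloor N_{n+1}/B\rfloor=N_n$. By (1) and (3), none of them contributes more. So each child $c$ of $v$ has $\lfloor M(c)/B\rfloor=N_n$, and therefore
$$\theta\big(M(c)\big)=2wN_n+2M(c)\le 2wN_n+2BN_n+2B-2 .$$
Let $v'$ be the other parent of $c$. Each child of $c$ contributes at least $N_{n+1}\ge BN_n$ to $T(c)$, so
$$T(c)\ge wN_n+w\,M(v')+2BN_n .$$
Inequality (1) at $c$ now gives $w\,(M(v')-N_n)\le 2B-2<w$. Hence $M(v')=N_n$. As $c$ ranges over the two children of $v$, the site $v'$ ranges over the two sites next to $v$ in row $n$. By induction, the whole row has value $N_n$.

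It follows that $\rho$ is the load $r$, and by (3) that $T(v)=\theta(N_n)$ for every $v$ in row $n$. Thus equality holds throughout (1). This gives (H2). It also shows that the level of $U(v)$ is $\psi_{N_{n-1}}\big(U(v)-R\,\theta(N_n)\big)$. Since $U(v)-R\,\theta(N_n)\ge r(v)$, we obtain (H3).

For the converse, let $(N,\lambda)$ be a history and let $U(x,n)=R\,\theta(N_n)+r(x,n)$. By (H1) and (H2), this count has value $N_n$ and level $\psi_{N_{n-1}}(r(x,n))$. By (H3), that level is at most $\lambda(x,n)$. The outputs are nondecreasing in the level, so
$$\Phi(U)(x,n)\le R\,(2wN_{n-1}+2N_n)+r(x,n)=U(x,n). \qquad ∎$$

Inequality (2) has a simple interpretation. A row cannot hold more than its predecessor accounts for, because the excess would be passed backward forever. It cannot hold less, because the shortfall would be passed forward and would grow faster than the values themselves.

A more direct plan would be to let the counts grow quickly and run a cellular automaton in their residues. The trouble is that the outcome must eventually be reported by the presence of a message, which is a monotone event, whereas residues are not monotone in the counts. Theorem 3.2 provides a way to report it. A single overloaded site, however distant, rules out the whole sequence of digits.

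## 4 Counter Machine Simulation

A *two-counter machine* has finitely many states and two counters with values in $\mathbb N$. Each transition between states carries one of three operations on a counter $i\in\{1,2\}$:

- $\mathrm{inc}_i$ adds one;
- $\mathrm{dec}_i$ subtracts one, and is enabled only if the counter is positive;
- $\mathrm{zero}_i$ changes nothing, and is enabled only if the counter is zero.

A halting state has no outgoing transition. Every other state has either one transition $\mathrm{inc}_i$, or the two transitions $\mathrm{dec}_i$ and $\mathrm{zero}_i$. By Minsky [11, Chapter 14], there is such a machine $\mathcal M$ for which the set of $a$ such that $\mathcal M$ halts from the counter values $(a,0)$ is $\Sigma^0_1$-complete. Fix $\mathcal M$ for the rest of the section.

The construction has three parts.

(a) The seed forces the digits of rows $0$, $1$ and $2$, and writes the initial counter values into the levels of row $3$.

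(b) Each later digit selects an instruction, which turns the levels of its row into those of the next row. The digits can only follow a path through the transitions of $\mathcal M$.

(c) If the digits take a transition that is not enabled, then some site is overloaded.

We begin with the instructions. A *profile* is a function $p:\mathbb Z\to L$. The instruction $I=(f,g,\psi)$ *jams* on $p$ if $f(p(x-1))+g(p(x))\ge R$ for some $x$. Otherwise it produces the profile
$$I(p)(x)=\psi\big(f(p(x-1))+g(p(x))\big).$$
This action is monotone: if $p\le p'$ and $I$ does not jam on $p'$, then $I$ does not jam on $p$, and $I(p)\le I(p')$.

The following lemma is verified in Section A.2.

**Lemma 4.1.** *Each of the following rules is realized by an instruction with $g\ge1$. The rules act at all $x$ simultaneously, with $y=p(x-1)$ and $z=p(x)$.*

- $\mathrm{Raise}(\alpha,\beta,\gamma)$, *for* $0\le\beta\le\gamma\le9$: *if $y\ge\alpha$ and $z\ge\beta$, replace $z$ by $\max(z,\gamma)$. Producing a $9$ means that the instruction jams.*
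- $\mathrm{Lower}(\alpha,\beta,\gamma)$, *for* $0\le\gamma\le\beta\le8$: *if $y\le\alpha$ and $z\le\beta$, replace $z$ by $\min(z,\gamma)$.*

We store the counters in profiles of the form
$$\langle a,a',s,b,b'\rangle\;=\;\cdots 000\;\;1^{a}\;\,8\;\,2^{a'}\;\,3^{s}\;\,4^{b}\;\,7\;\,5^{b'}\;\;666\cdots,$$
where exponents denote repetition and the position of the word on the line is unspecified. This is an ascending staircase with two spikes, $8$ and $7$. It *encodes* $(a,b)$ if $a'=a+1$, $b'=b+1$ and $s\ge1$.

Each counter is stored twice, once on each side of its spike, because an instruction can object only to levels that are too high. A counter that is wrongly claimed to be zero leaves too high a level on the left of its spike. A counter that is wrongly decremented brings too high a level next to the spike on the right.

We use six moves. Their effects below are stated for $a',s,b'\ge1$.

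| Move | Instructions | Effect |
|---|---|---|
| $D_0$ | $\mathrm{Lower}(0,1,0)$ | $a\to a-1$, if $a\ge1$ |
| $D_2$ | $\mathrm{Lower}(2,3,2)$ | $a'\to a'+1,\ s\to s-1$ |
| $D_3$ | $\mathrm{Lower}(3,4,3)$ | $s\to s+1,\ b\to b-1$, if $b\ge1$ |
| $D_5$ | $\mathrm{Lower}(5,6,5)$ | $b'\to b'+1$ |
| $S_1$ | $\mathrm{Raise}(8,2,8)$, then $\mathrm{Lower}(1,8,1)$ | $a\to a+1,\ a'\to a'-1$ |
| $S_2$ | $\mathrm{Raise}(7,5,7)$, then $\mathrm{Lower}(4,7,4)$ | $b\to b+1,\ b'\to b'-1$ |

To check the table, note that $D_j$ changes only a symbol $j+1$ whose left neighbor is at most $j$. That is the first symbol of the block of $(j+1)$'s. In $S_1$, the first instruction turns the first $2$ into an $8$, and the second turns the original $8$ into a $1$.

In $S_2$, the first instruction turns the first $5$ into a $7$. The spike $8$ triggers nothing, since its right neighbor is below $5$. The second instruction changes only a symbol in $\{5,6,7\}$ whose left neighbor is at most $4$, and the original $7$ is the only such symbol.

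We also use four tests, which change nothing unless they jam. Their behavior is stated for $s\ge1$.

| Test | Instruction | Jams exactly when |
|---|---|---|
| $Z_1$ | $\mathrm{Raise}(1,8,9)$ | $a\ge1$ |
| $Z_2$ | $\mathrm{Raise}(4,7,9)$ | $b\ge1$ |
| $C_1$ | $\mathrm{Raise}(8,3,9)$ | $a'=0$ |
| $C_2$ | $\mathrm{Raise}(7,6,9)$ | $b'=0$ |

The spike $8$ does not trigger $Z_2$ or $C_2$, because its left neighbor is at most $1$ and its right neighbor is at most $3$.

To each operation of $\mathcal M$ we assign a sequence of instructions, applied from left to right:
$$
\begin{aligned}
\mathrm{inc}_2&:\ D_5\,D_5\,S_2, &\quad \mathrm{dec}_2&:\ S_2\,C_2\,D_3\,D_3, &\quad \mathrm{zero}_2&:\ Z_2,\\
\mathrm{inc}_1&:\ \mathrm{inc}_2\ \mathrm{dec}_2\ D_2\,D_2\,S_1, &\quad \mathrm{dec}_1&:\ S_1\,C_1\,D_0\,D_0, &\quad \mathrm{zero}_1&:\ Z_1 .
\end{aligned}
$$

**Lemma 4.2.** *Apply one of these sequences to a profile that encodes $(a,b)$. If the operation is not enabled at $(a,b)$, then the sequence jams. Otherwise it does not jam, and it produces a profile that encodes the updated counters.*

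*Proof.* The claim for $\mathrm{zero}_i$ is in the table of tests. The sequence $\mathrm{inc}_2$ takes the pair $(b,b')=(b,b+1)$ to $(b,b+3)$ and then to $(b+1,b+2)$.

In $\mathrm{dec}_2$, the move $S_2$ takes this pair to $(b+1,b)$, so $C_2$ jams exactly when $b=0$. If $b\ge1$, the two moves $D_3$ give $(b-1,b)$ and add $2$ to $s$. The sequence $\mathrm{dec}_1$ acts on $(a,a')$ in the same way, without changing $s$.

In $\mathrm{inc}_1$, the prefix $\mathrm{inc}_2\,\mathrm{dec}_2$ only adds $2$ to $s$. The two moves $D_2$ restore $s$ and take $(a,a')$ to $(a,a+3)$, and $S_1$ then gives $(a+1,a+2)$. Every move is applied with $a',s,b'\ge1$, and every test with $s\ge1$. ∎

Three further instructions are needed for the start of the computation and for illegal digits:

- $\mathrm{Start}$: $\ f(y)=R\,[y\ge1]$, $\ g=0$, $\ \psi(r)=6\,[r\ge1]$.
- $\mathrm{Copy}$: $\ f(y)=y$, $\ g=1$, $\ \psi(r)=\min(\max(r-1,0),8)$.
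- $\mathrm{Jam}$: $\ f=g=R$, $\ \psi=0$.

Of all our instructions, $\mathrm{Start}$ is the only one for which $g$ takes the value $0$.

We now choose $B$ and the table $I_N$, using a directed *control graph* whose vertices are labeled by instructions. For each transition of $\mathcal M$, take a directed path labeled by the sequence assigned to its operation. Join the last vertex of this path to the first vertex of the path of every transition that leaves its target state. Let $B$ be the number of these vertices plus three, and name them $2,\dots,B-2$.

Add a vertex $0$ labeled $\mathrm{Start}$, and vertices $1$ and $B-1$ labeled $\mathrm{Copy}$. Add the edges $0\to0$, $0\to1$ and $1\to B-1$. Finally, join $B-1$ to the first vertex of the path of every transition that leaves the initial state.

Write $N\equiv Bd'+d\pmod{B^2}$ with digits $d',d\in\{0,\dots,B-1\}$. Let $I_N$ be the label of $d$ if $d'\to d$ is an edge, and let $I_N=\mathrm{Jam}$ otherwise. In particular $I_0=\mathrm{Start}$, so the assumptions of Section 3 hold. This defines the processor.

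For $a\in\mathbb N$, let $p_a$ be the profile $\langle a,a+1,1,0,1\rangle$, placed so that its first $6$ is at $x=2$. It encodes $(a,0)$. Define the seed $\sigma_a$ by
$$\sigma_a(0,1)=R-1,\qquad \sigma_a(x,3)=p_a(x)\ \text{ for }x\le1,$$
and $\sigma_a=0$ elsewhere. It has finite support.

**Theorem 4.3.** *Place this cyclic counter at every site of $\mathbb Z^2$, and let $u$ be the odometer of the seed $\sigma_a$.*

(i) *If $\mathcal M$ runs forever from $(a,0)$, then $u$ is finite at every site and $u(0,0)=0$.*

(ii) *If $\mathcal M$ halts from $(a,0)$, then $u$ is infinite at every site.*

*Proof.* (i) We exhibit a history. Let $d_1=1$ and $d_2=B-1$, and let $d_3,d_4,\dots$ be the walk in the control graph that follows the run of $\mathcal M$. Put $N_n=0$ for $n\le0$ and $N_n=BN_{n-1}+d_n$ for $n\ge1$. Then (H1) holds. The instruction $I_{N_n}$ is $\mathrm{Start}$ for $n\le0$, and is the label of $d_n$ for $n\ge1$.

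Let $\lambda=0$ in the rows $n\le0$, and let
$$\lambda(x,1)=6\,[x\ge0],\qquad \lambda(x,2)=6\,[x\ge1],\qquad \lambda(x,3)=p_a(x).$$
For $n\ge3$, let row $n+1$ be the result of applying $I_{N_n}$ to row $n$. By Lemma 4.2, none of these instructions jams.

The digit $B-1$ occurs only in row $2$, so $\varepsilon$ contributes only to the loads in row $1$. The loads are therefore as follows.

- In the rows $n\le0$ they are $0$.
- In row $1$ they are $0$ for $x<0$, $\ R-1$ for $x=0$, and $1$ for $x\ge1$.
- In row $2$ they are $1+\lambda(x,2)$, and in row $3$ they are $1+p_a(x)$.
- In a later row $n$ they are the sums $f+g$ that arise in applying $I_{N_{n-1}}$ to row $n-1$.

In each case (H2) holds, and (H3) holds with equality. Theorem 3.2 now gives a stabilizing function that vanishes on row $0$, and Lemma 2.1(ii) proves the claim.

(ii) Suppose that $u$ is finite at some site. We show that $\mathcal M$ runs forever. By Lemmas 2.1(iii) and 3.1, $u$ is stabilizing, so by Theorem 3.2 there is a history $(N,\lambda)$. Let $d_n=N_n\bmod B$. By (H2), no $I_{N_n}$ is $\mathrm{Jam}$. So the digits $d_n$ form an infinite walk in the control graph, and $I_{N_n}$ is the label of $d_n$.

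The load at $(0,1)$ is at least $R-1+g_{N_0}(\lambda(0,0))$. By (H2), $I_{N_0}$ must be $\mathrm{Start}$, and so $d_0=0$. By (H3), $\lambda(0,1)\ge6$. If also $d_1=0$, then the load at $(1,2)$ would be at least $R$. Hence $d_1=1$ and $d_2=B-1$.

Suppose that $\lambda(x,1)\ge6$ for some $x$. The instruction $\mathrm{Copy}$ gives $\lambda(x+1,2)\ge6$. Since $d_2=B-1$, the term $\varepsilon$ then adds $1$ to the load at $(x+1,1)$, and (H3) gives $\lambda(x+1,1)\ge6$. By induction, $\lambda(x,2)\ge6$ for all $x\ge1$. Applying $\mathrm{Copy}$ once more, and adding the seed, we find that $\lambda(x,3)\ge p_a(x)$ for all $x$.

Now apply $I_{N_3},I_{N_4},\dots$ in turn, starting from $p_a$. Suppose the current profile is pointwise at most row $n$ of $\lambda$. By (H2), $I_{N_n}$ does not jam on that row, so it does not jam on the current profile. By (H3) and monotonicity, the next profile is at most row $n+1$. Thus no instruction ever jams.

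The walk $d_3,d_4,\dots$ spells an infinite path of transitions from the initial state of $\mathcal M$. By Lemma 4.2, each of them is enabled when it is taken. So $\mathcal M$ runs forever from $(a,0)$. ∎

**Corollary 4.4.** *There is a fixed unary network on $\mathbb Z^2$, with the same processor at every site and only nearest-neighbor edges, for which vertex prediction is $\Sigma^0_1$-complete and local halting is undecidable.*

*Proof.* The seed $\sigma_a$ is computable from $a$, so Theorem 4.3 reduces the halting problem for $\mathcal M$ to vertex prediction and to the complement of local halting. Vertex prediction is in $\Sigma^0_1$ because the iterates $\Phi^t(0)$ are computable. ∎

## 5 Conclusion

Planarity does not make unary networks predictable. In the networks of Section 3, every stable outcome carries a word that is shared along the diagonals of the lattice, and such a word is enough to drive a counter machine without a crossover gadget. Vertex prediction and local halting are therefore undecidable with one type of message. Section A.3 shows that the same holds for a periodic planar network made only of threshold vertices.

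Global halting remains open. Our network gives no information about it, because it never halts globally on a nonzero seed. Indeed, a finitely supported odometer would be stabilizing, with $N_n=0$ for all $n$. Every instruction would then be $\mathrm{Start}$, and any seeded site would have level $6$ and overload its east neighbor.

The construction also relies on amplification, since the counts in row $n$ are of order $B^n$. It would be interesting to know whether the three problems are decidable for all periodic planar unary networks that never send out more messages than they have received.

## References

[1] S. Almagor, U. Boker, and O. Kupferman. What's decidable about weighted automata? *Information and Computation*, 282:104651, 2022.

[2] P. Bak, C. Tang, and K. Wiesenfeld. Self-organized criticality: an explanation of the $1/f$ noise. *Physical Review Letters*, 59:381–384, 1987.

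[3] B. Bond and L. Levine. Abelian networks I. Foundations and examples. *SIAM Journal on Discrete Mathematics*, 30(2):856–874, 2016.

[4] H. Cairns. Some halting problems for abelian sandpiles are undecidable in dimension three. *SIAM Journal on Discrete Mathematics*, 32(4):2636–2666, 2018. arXiv:1508.00161.

[5] D. Dhar. Self-organized critical state of sandpile automaton models. *Physical Review Letters*, 64:1613–1616, 1990.

[6] A. Fey, L. Levine, and Y. Peres. Growth rates and explosions in sandpiles. *Journal of Statistical Physics*, 138:143–159, 2010.

[7] A. Gajardo and E. Goles. Crossing information in two-dimensional sandpiles. *Theoretical Computer Science*, 369:463–469, 2006.

[8] A. E. Holroyd, L. Levine, and P. Winkler. Abelian logic gates. *Combinatorics, Probability and Computing*, 28(3):388–422, 2019.

[9] D. Krob. The equality problem for rational series with multiplicities in the tropical semiring is undecidable. *International Journal of Algebra and Computation*, 4(3):405–425, 1994.

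[10] E. Lupercio. The arithmetic of sandpile avalanches on the square lattice. arXiv:2612.09288, 2026.

[11] M. Minsky. *Computation: Finite and Infinite Machines*. Prentice-Hall, 1967.

[12] C. Moore and M. Nilsson. The computational complexity of sandpiles. *Journal of Statistical Physics*, 96:205–224, 1999.

## A Appendix

### A.1 Proof of Lemma 2.1

Write $u_t=\Phi^t(0)$. The map $\Phi$ is monotone.

(i) Let $U_k(v)$ be the number of messages read at $v$ during the first $k$ steps of the execution, and let $U_\infty$ be the limit. After $k$ steps, site $v$ has received $\Phi(U_k)(v)$ messages. So $U_{k+1}\le\Phi(U_k)$, and by induction $U_k\le u_k$. Hence $U_\infty\le u$.

Every message is eventually read, so $U_\infty\ge\Phi(U_k)$ for all $k$. Suppose that $u_t\le U_\infty$, and fix $v$. For some $k$, we have $u_t\le U_k$ at the four neighbors of $v$. Then $u_{t+1}(v)\le\Phi(U_k)(v)\le U_\infty(v)$. By induction on $t$, $u\le U_\infty$.

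(ii) If $u_t\le U$, then $u_{t+1}\le\Phi(U)\le U$.

(iii) If $u(v')=\infty$ and $v$ is adjacent to $v'$, then $u_{t+1}(v)\ge o_{v'\to v}(u_t(v'))$, which tends to infinity. As $\mathbb Z^2$ is connected, $u$ is infinite everywhere or finite everywhere. In the second case $u_t$ is eventually constant at each site and its neighbors, so $u=\Phi(u)$. ∎

### A.2 Proof of Lemma 4.1

For $0\le i\le j\le9$, define $G_{ij}:\{0,\dots,9\}\to\mathbb N$ by $G_{ij}(9)=R$ and
$$G_{ij}(z+1)-G_{ij}(z)=\begin{cases}1&\text{if }i\le z<j,\\20&\text{otherwise.}\end{cases}$$
This function is strictly increasing and is at least $R-180=20$. Its values on $\{i,\dots,j\}$ lie within $9$ of one another.

For $\mathrm{Raise}(\alpha,\beta,\gamma)$, put $G=G_{\beta\gamma}$, $\ g=G|_L$ and $f(y)=10\,[y\ge\alpha]$. Let $\psi(r)$ be the largest $z'\in L$ with $G(z')\le r$, or $0$ if there is none. There are three cases.

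- If $y<\alpha$, the sum $f(y)+g(z)$ is $G(z)<R$, and the result is $z$.
- If $y\ge\alpha$ and $z\notin[\beta,\gamma]$, the sum is $G(z)+10<G(z+1)\le R$, and the result is $z$.
- If $y\ge\alpha$ and $z\in[\beta,\gamma]$, the sum lies between $G(\gamma)$ and $G(\gamma)+10$. For $\gamma=9$ it is at least $R$, so the instruction jams. For $\gamma\le8$ it is less than $G(\gamma+1)$, and the result is $\gamma$.

For $\mathrm{Lower}(\alpha,\beta,\gamma)$, put $G=G_{\gamma\beta}$, $\ g=G|_L$ and $f(y)=10\,[y>\alpha]$. Let $\psi(r)$ be the least $z'\in L$ with $G(z')+10\ge r$, or $8$ if there is none. Since $\beta\le8$, every sum is at most $G(8)+10<R$. Again there are three cases.

- If $y>\alpha$, the sum is $G(z)+10$, and the result is $z$.
- If $y\le\alpha$ and $z\notin[\gamma,\beta]$, the sum is $G(z)$. Every smaller $z'$ has $G(z')\le G(z)-20$, so the result is $z$.
- If $y\le\alpha$ and $z\in[\gamma,\beta]$, the sum lies between $G(\gamma)$ and $G(\gamma)+9$. Every $z'<\gamma$ has $G(z')\le G(\gamma)-20$, so the result is $\gamma$. ∎

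### A.3 Toppling Networks

A *toppling network* [3] is a directed multigraph with a threshold at each vertex. A vertex holding at least its threshold number of chips loses that many and sends one chip along each outgoing edge. It is a sandpile when the thresholds equal the out-degrees. The processor of Theorem 4.3 can be assembled from such vertices, by a simple case of the emulation of cyclic counters in [8].

Replace each site by a *hub* with threshold $1$ and no chips. For each direction $e$ and each $j\in\{1,\dots,P\}$, add a vertex with threshold $P$ that initially holds $P-j$ chips. Give it one edge from the hub, and $o_e(j)-o_e(j-1)$ edges to the neighboring hub in direction $e$.

This vertex topples once for each toppling of the hub whose number is congruent to $j$ modulo $P$. So $k$ topplings of the hub deliver exactly $o_e(k)$ chips in direction $e$. The new graph replaces each lattice edge by parallel paths, so it is planar and doubly periodic, and its initial configuration is periodic and stable. By Theorem 4.3, when finitely many chips are added to this fixed network, it is undecidable whether a given hub ever topples, and undecidable whether it topples infinitely often.
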